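\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Uk}{\mathsf{O}_{\kappa}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\bar{\mathcal{A}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Rc}{\mathcal{R}^{c}}
\newcommand{\Sec}{\Sigma_{\vartheta}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Resolvent Estimates on Riemannian Manifolds]{A Short Proof of the H\"older Resolvent Estimate on Uniformly Regular Riemannian Manifolds}
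\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the resolvent estimate of Shao and Simonett for elliptic operators of arbitrary even order acting on tensor fields over a uniformly regular Riemannian manifold. H\"older and little H\"older spaces are treated together. The estimate comes from one convolution formula, evaluated at the point where the coefficients are frozen. Solvability follows from the method of continuity, once the operator has been realized as a direct summand of an operator on a disjoint union of Euclidean spaces. Generation of an analytic semigroup and continuous maximal regularity are consequences.
\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this paper is to give a short, self-contained proof of the resolvent estimate on which Y.~Shao and G.~Simonett \cite{ShaoSim14} base their theory of continuous maximal regularity on \emph{uniformly regular Riemannian manifolds}. This class of manifolds is due to H.~Amann \cite{Ama13}. In the absence of a boundary it coincides with the class of manifolds of bounded geometry, see \cite{DSS16}.

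On such a manifold, consider the parabolic problem
\begin{equation}
\label{S1: problem}
\partial_t u+\A u=f,\qquad u(0)=u_0,
\end{equation}
where $\A$ is an elliptic operator of order $2l$ on a tensor bundle, with coefficients in the little H\"older space $bc^s$ and $s>0$ not an integer. The main theorem of \cite{ShaoSim14}, Theorem~3.2 there, asserts that for all $\lambda$ in a shifted sector the operator $\lambda+\A$ is invertible and
\begin{equation*}
|\lambda|\,\|u\|_{s}+\|u\|_{s+2l}\leq C\|(\lambda+\A)u\|_{s},
\end{equation*}
both in the H\"older and in the little H\"older scale. Abstract semigroup theory converts this into maximal regularity for \eqref{S1: problem}. We prove the full statement in Theorem~\ref{S3: main}. In the H\"older scale we need the coefficients only to be H\"older continuous of order $s$, which is slightly less than is assumed in \cite{ShaoSim14}.

The original proof assembles the local representations of $\A$ into an operator on $\R^m$ whose coefficients act on an $l_\infty$-space. Its analytic core is quoted from Amann's theory of elliptic operators with infinite-dimensional state spaces \cite{Ama01}. Two perturbation arguments then give injectivity and surjectivity. Amann \cite{Ama17} later obtained maximal regularity for non-autonomous problems from an anisotropic Fourier multiplier theorem. E.~Bahuaud, C.~Guenther, J.~Isenberg and R.~Mazzeo \cite{BGIM} gave another proof of sectoriality, for strongly elliptic operators in little H\"older spaces. They construct the resolvent in a semiclassical pseudodifferential calculus and bound it by blow-up arguments.

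Our proof needs no multiplier theorem, no parametrix, and no localization to small balls on which the coefficients are nearly constant. It rests on three observations.

First, it is enough to have a Schauder estimate whose constant does not depend on $\lambda$, because the equation itself then supplies the factor $|\lambda|$. That estimate follows from one convolution formula for a dyadic block of the solution, evaluated at the point where the coefficients are frozen. We take this device from Z.~Hao, M.~Wu and X.~Zhang \cite[Section~3]{HWZ20}, who apply it to scalar second order parabolic equations. It is close to N.S.~Trudinger's mollification method \cite{Trud86}; see also K.~Chen, R.~Hu and Q.-H.~Nguyen \cite{CHN26} for nonlocal systems. For the resolvent, the only kernel needed is the inverse Fourier transform of a test function.

Second, the ellipticity condition survives convex combination with $(-\Delta)^l$. This extends the local representations of $\A$ to all of $\R^m$. It also permits the classical method of continuity, as in \cite{Kry96} for scalar equations, to be run in both scales at once.

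Third, $\A$ is a direct summand of a single operator on a disjoint union of copies of $\R^m$, and that operator is an elliptic differential operator up to terms of lower order. Its resolvent therefore yields a two-sided inverse of $\lambda+\A$. The retraction and the two commutator identities used here are those of \cite{Ama13, ShaoSim14}, and completing an operator by a block on a complementary subspace is a standard device. What we contribute is the combination of these three steps into an elementary proof of the whole theorem.

Section~2 contains the facts on function spaces that we need. Section~3 proves the resolvent estimate and then derives maximal regularity from the theorem of Da~Prato, Grisvard and Angenent. For the resolvent estimate we quote only the Littlewood--Paley description of H\"older norms on $\R^m$ and the method of continuity. No result of \cite{ShaoSim14}, and no solvability or regularity theorem for elliptic operators, is used.

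\textbf{Assumptions on manifolds:}
Throughout, $(\M,g)$ is a separable $m$-dimensional Riemannian manifold without boundary, and $\B$ is the open unit ball of $\R^m$. We assume that $\M$ is \textbf{uniformly regular}. This means that it has a countable atlas of charts $\varphi_\kappa:\Uk\to\B$, $\kappa\in\mathfrak{K}$, with inverses $\psi_\kappa:\B\to\Uk$, such that the following conditions hold with constants independent of the charts.
\begin{itemize}
\item[(R1)] The sets $\psi_\kappa(r_0\B)$ cover $\M$ for some $r_0<1$, and no point lies in more than $N_0$ of the patches $\Uk$.
\item[(R2)] The derivatives of each order of the transition maps are bounded.
\item[(R3)] The metrics $\psi_\kappa^*g$ are equivalent to the Euclidean metric.
\item[(R4)] The derivatives of each order of $\psi_\kappa^*g$ are bounded.
\end{itemize}
For compact $F\subset\B$, the family $(\psi_\kappa(F))_\kappa$ is locally finite. Indeed, by (R3) there is $\delta>0$ such that no curve of length less than $\delta$ starting in $\psi_\kappa(F)$ leaves $\Uk$. Hence a ball of radius $\delta$ in $\M$ meets $\psi_\kappa(F)$ only if its center lies in $\Uk$.

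Fix $\chi,\zeta\in C_c^\infty(\B,[0,1])$ with $\chi=1$ on $r_0\B$ and $\zeta=1$ near $\supp\chi$. As in \cite{Ama13}, put
\begin{equation*}
\chi_\kappa:=\chi\circ\varphi_\kappa,\qquad
\pi_\kappa:=\chi_\kappa\Big(\sum_{\iota\in\mathfrak{K}}\chi_\iota^2\Big)^{-1/2},\qquad
p_\kappa:=\pi_\kappa\circ\psi_\kappa .
\end{equation*}
Then $\sum_\kappa\pi_\kappa^2=1$, and $\zeta=1$ near $\supp p_\kappa$. By (R1) and (R2), the derivatives of each order of $p_\kappa$ are bounded uniformly in $\kappa$.

\textbf{Notations:}
We fix a tensor bundle $V=T^\sigma_\tau\M$, an even order $n=2l\geq2$, an angle $\vartheta\in[0,\pi)$, and $s>0$ with $s\notin\N$. The integer part of $s$ is $[s]$. All spaces are complex; real operators are complexified. For a section $u$ of $V$, $\psi_\kappa^*u$ is the vector of its components in the chart $\kappa$, and $\varphi_\kappa^*$ is the inverse operation. Compactly supported functions and sections are extended by zero. The letter $\F$ stands for either $bc$ or $BC$, and $\doteq$ means equality with equivalent norms.

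Constants $C$ may depend on the data just fixed, on the atlas, on the smoothness indices involved, and on the numbers $\E$ and $\K$ introduced below. They depend on nothing else.

\section{\bf Function Spaces and Local Representations}

The results of this section are known, see \cite{Ama13, Ama12}. We include their proofs for completeness.

\subsection{\bf H\"older Spaces on the Flat Model}
Let $\X:=\R^m\times\mathfrak{K}$ be the disjoint union of one copy of $\R^m$ for each chart. A vector- or matrix-valued function on $\X$ is a family $v=(v_\kappa)_\kappa$ of functions on $\R^m$. Derivatives and convolutions act on each copy separately. For $t\geq0$, the space $BC^t(\X)$ is defined by the norm
\begin{equation*}
\|v\|_t:=\sup_\kappa\|v_\kappa\|_{BC^t(\R^m)},
\end{equation*}
with the usual $C^t$ or H\"older norm on the right. We set $BC^\infty(\X):=\bigcap_t BC^t(\X)$ and let $bc^t(\X)$ be its closure in $BC^t(\X)$. For example, $p:=(p_\kappa)_\kappa$ belongs to $BC^\infty(\X)$. Multiplication $\F^t\times\F^t\to\F^t$, differentiation $\F^{t+1}\to\F^t$ and the inclusions $\F^{t'}\to\F^t$, $t<t'$, are continuous. This is elementary for $BC$ and follows by density for $bc$.

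Choose $\eta_0\in C_c^\infty(\R^m)$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Then $\eta:=\eta_0-\eta_0(2\,\cdot)$ is supported in $\{1/2\leq|\xi|\leq2\}$. With $D=-i\partial$, put
\begin{equation*}
\Delta_0:=\eta_0(D),\qquad \Delta_k:=\eta(2^{-k}D)\quad(k\geq1),\qquad
J_k:=\sum_{j\leq k}\Delta_j=\eta_0(2^{-k}D).
\end{equation*}
We use the Littlewood--Paley description of H\"older norms in the following form, see \cite[Section~2.5.7]{Trib83} or \cite[Chapter~2]{BCD11}. For bounded continuous $v$,
\begin{gather}
\label{S2: blocks}
\|\Delta_kv\|_0\leq C2^{-kt}\|v\|_t,\qquad \|\Delta_kv\|_t\leq C2^{kt}\|\Delta_kv\|_0,\qquad t\geq0,\\
\label{S2: LP}
\|v\|_t\leq C\sup_{k\geq0}2^{kt}\|\Delta_kv\|_0,\qquad t>0,\ t\notin\N .
\end{gather}
These inequalities pass from $\R^m$ to $\X$ by taking the supremum over $\kappa$. Summing \eqref{S2: blocks} gives, for $0\leq t<t'$,
\begin{equation}
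\label{S2: smoothing}
\|v-J_kv\|_t\leq C2^{-k(t'-t)}\|v\|_{t'},\qquad \|J_kv\|_{t'}\leq C2^{k(t'-t)}\|v\|_t .
\end{equation}
In particular, for every $\varepsilon>0$,
\begin{equation}
\label{S2: eps}
\|v\|_t\leq\varepsilon\|v\|_{t'}+C_\varepsilon\|v\|_0 .
\end{equation}
The operators $J_k$ take values in $BC^\infty(\X)$ and are uniformly bounded on $BC^t(\X)$. By \eqref{S2: smoothing} and density, $J_kv\to v$ in $BC^t(\X)$ for every $v\in bc^t(\X)$.

Let $0\leq t_0<t_1$, $0<\theta<1$ and $t=(1-\theta)t_0+\theta t_1\notin\N$. Then the real interpolation method gives
\begin{equation}
\label{S2: interpolation}
(bc^{t_0}(\X),bc^{t_1}(\X))_{\theta,\infty}\doteq BC^t(\X).
\end{equation}
To see this, let $K$ be the $K$-functional of this couple and $\delta_k:=2^{-k(t_1-t_0)}$. If $v\in BC^t(\X)$, then \eqref{S2: smoothing} shows that $v\in bc^{t_0}(\X)$, and the splitting $v=(v-J_kv)+J_kv$ gives $K(\delta_k,v)\leq C\delta_k^\theta\|v\|_t$. Conversely, $2^{kt_0}\|\Delta_kv\|_0\leq CK(\delta_k,v)$ by \eqref{S2: blocks}, and \eqref{S2: LP} applies.

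\subsection{\bf H\"older Spaces on the Manifold}
Our definitions are those of \cite{ShaoSim14}. Let $\nabla$ be the Levi-Civita connection. For $k\in\N_0$, $BC^k(\M,V)$ consists of the $C^k$-sections with finite norm $\max_{j\leq k}\sup_\M|\nabla^ju|_g$, and $BC^\infty(\M,V)$ is the intersection of these spaces. For every $t\geq0$, $bc^t(\M,V)$ is the closure of $BC^\infty(\M,V)$ in $BC^t(\M,V)$, where
\begin{equation*}
BC^t(\M,V):=(bc^k(\M,V),bc^{k+1}(\M,V))_{t-k,\infty},\qquad k<t<k+1.
\end{equation*}
We pass between $\M$ and $\X$ by means of
\begin{equation*}
Zu:=(\zeta\,\psi_\kappa^*u)_\kappa,\qquad Yv:=\sum_\kappa\varphi_\kappa^*(\zeta v_\kappa),\qquad
\Rc:=pZ,\qquad \Rt:=Yp,
\end{equation*}
where $p$ acts by multiplication. Since $\zeta p=p$ and $\sum_\kappa\pi_\kappa^2=1$, we have
\begin{equation}
\label{S2: retraction}
\Rt\Rc=1 .
\end{equation}

\begin{lem}
\label{S2: transfer}
For every $t\geq0$, the maps $Z,\Rc:\F^t(\M,V)\to\F^t(\X)$ and $Y,\Rt:\F^t(\X)\to\F^t(\M,V)$ are bounded.
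\end{lem}
\begin{proof}
It suffices to consider $Z$ and $Y$. In a chart, the components of $\nabla^ju$ are the partial derivatives of order $j$ of $\psi_\kappa^*u$, plus a linear combination of its derivatives of lower order. The coefficients are polynomials in the Christoffel symbols and their derivatives. By (R3) and (R4), they and all their derivatives are bounded uniformly in $\kappa$. This system is triangular, so $\sum_{j\leq k}|\nabla^ju|_g$ and $\sum_{|\alpha|\leq k}|\partial^\alpha\psi_\kappa^*u|$ are comparable at corresponding points, uniformly in $\kappa$.

The sum defining $Yv$ is locally finite, with at most $N_0$ terms contributing at each point. By the product rule, $Z$ and $Y$ are therefore bounded on $BC^k$ for all $k\in\N_0$. They preserve $BC^\infty$, hence are bounded on $bc^k$. By \eqref{S2: interpolation} they are bounded on every $BC^t$, and by density on every $bc^t$.
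\end{proof}

By \eqref{S2: retraction} and Lemma~\ref{S2: transfer}, the inclusions between the spaces and formula \eqref{S2: interpolation} carry over from $\X$ to $\M$. The continuous interpolation space $(F_0,F_1)^0_{\theta,\infty}$ is the closure of $F_1$ in $(F_0,F_1)_{\theta,\infty}$. Thus, for the same indices,
\begin{equation}
\label{S2: continuous interpolation}
(bc^{t_0}(\M,V),bc^{t_1}(\M,V))^0_{\theta,\infty}\doteq bc^t(\M,V).
\end{equation}
This formula is needed only for Theorem~\ref{S3: MR}.

\subsection{\bf Differential Operators}
We consider operators
\begin{equation}
\label{S2: operator}
\A u=\sum_{r=0}^{n}\mathsf{C}(a^r,\nabla^ru),\qquad a^r\in\F^s(\M,T^{\sigma+\tau+r}_{\tau+\sigma}\M),
\end{equation}
whose coefficients have norm at most $\K$. Here $\mathsf{C}$ is the complete contraction, by which $a^r$ acts as a bundle map from $T^\sigma_{\tau+r}\M$ to $V$. In the chart $\kappa$ we have
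\begin{equation*}
\psi_\kappa^*\A u=\A_\kappa\psi_\kappa^*u,\qquad \A_\kappa=\sum_{|\alpha|\leq n}a^\kappa_\alpha\partial^\alpha .
\end{equation*}
By the description of $\nabla^r$ in the preceding proof, the entries of $a_\alpha^\kappa$ are linear combinations of the components of the $a^r$. The factors in these combinations, cut off outside $\supp\zeta$, belong to $BC^\infty(\X)$. Applying Lemma~\ref{S2: transfer} to the $a^r$, we obtain
\begin{equation}
\label{S2: coefficients}
(\zeta a^\kappa_\alpha)_\kappa\in\F^s(\X),\qquad \|(\zeta a^\kappa_\alpha)_\kappa\|_s\leq C .
\end{equation}

\section{\bf The Resolvent Estimate and Continuous Maximal Regularity}

Put $\Sec:=\{z\in\mathbb{C}:|\arg z|\leq\vartheta\}\cup\{0\}$. This sector is invariant under positive dilations and under translations to the right, and
\begin{equation}
\label{S3: sector}
|\lambda+c|\geq\cos(\vartheta/2)\,(|\lambda|+c),\qquad \lambda\in\Sec,\ c\geq0 .
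\end{equation}
The principal symbol of \eqref{S2: operator} at a covector $\xi\in T_x^*\M$ is the endomorphism $a(x,\xi):w\mapsto\mathsf{C}(a^n(x),w\otimes(i\xi)^{\otimes n})$ of $V_x$. For an operator $\sum_{|\alpha|\leq n}a_\alpha\partial^\alpha$ on $\B$ or $\X$, it is $a(x,\xi)=\sum_{|\alpha|=n}a_\alpha(x)(i\xi)^\alpha$. Given $\E\geq1$, the operator is called \emph{$(\E,\vartheta;n)$-elliptic} if $\lambda+a(x,\xi)$ is invertible and
\begin{equation}
\label{S3: elliptic}
\|(\lambda+a(x,\xi))^{-1}\|\leq\frac{\E}{|\lambda|+|\xi|^n},\qquad\lambda\in\Sec,\ \xi\neq0,
\end{equation}
for all $x$. By homogeneity it suffices to require this for $|\xi|=1$, which is the definition in \cite{Ama01, ShaoSim14}. If $\A$ is $(\E,\vartheta;n)$-elliptic, then by (R3) every $\A_\kappa$ is $(C,\vartheta;n)$-elliptic.

Let $\Lambda:=(-\partial_1^2-\dots-\partial_m^2)^l$, which has the symbol $|\xi|^n$.

\begin{lem}
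\label{S3: convex}
If $a(x,\cdot)$ satisfies \eqref{S3: elliptic} and $0\leq\theta\leq1$, then $\theta a(x,\xi)+(1-\theta)|\xi|^n$ satisfies \eqref{S3: elliptic} with $\E$ replaced by $\E/\cos(\vartheta/2)$.
\end{lem}
\begin{proof}
Let $|\xi|=1$ and $\mu:=\lambda+1-\theta\in\Sec$. The inverse of $\mu+\theta a(x,\xi)$ has norm at most $\E/(|\mu|+\theta)\leq\E/|\lambda+1|$. For $\theta>0$ this is \eqref{S3: elliptic} at $\theta^{1/n}\xi$, and for $\theta=0$ it is clear. Now use \eqref{S3: sector}.
\end{proof}

The next lemma is the analytic core of the proof.

\begin{lem}
\label{S3: Schauder}
Let $A=\sum_{|\alpha|=n}a_\alpha\partial^\alpha$ be $(\E,\vartheta;n)$-elliptic on $\X$, with $\|a_\alpha\|_s\leq\K$. Then
\begin{equation*}
\|v\|_{s+n}\leq C\big(\|(\lambda+A)v\|_s+\|v\|_{[s]+n}\big),\qquad v\in BC^{s+n}(\X),\ \lambda\in\Sec .
\end{equation*}
\end{lem}
\begin{proof}
Put $f:=(\lambda+A)v$. It suffices to work on one copy of $\R^m$.

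(i) Suppose that $s<1$. Fix a point $x$ and $k\geq1$, and put $h:=2^{-k}$. Define a matrix-valued Schwartz function $G$ by
\begin{equation*}
\int e^{-iy\cdot\xi}G(y)\,dy=\hat G(\xi):=\eta(\xi)\,\big(h^n\lambda+a(x,\xi)\big)^{-1}.
\end{equation*}
On $\supp\eta$ the inverse has norm at most $2^n\E$. Its $\xi$-derivatives are sums of products of this inverse and of $\xi$-derivatives of $a(x,\xi)$, so they too are bounded independently of $x$, $h$ and $\lambda$. Therefore
\begin{equation}
\label{S3: kernel}
\|G(y)\|\leq C(1+|y|)^{-m-1},\qquad \int G(y)\,dy=\hat G(0)=0 .
\end{equation}
Freeze the coefficients at $x$ and set
\begin{equation*}
w(z):=\lambda v(z)+\sum_{|\alpha|=n}a_\alpha(x)\partial^\alpha v(z)
=f(z)+\sum_{|\alpha|=n}\big(a_\alpha(x)-a_\alpha(z)\big)\partial^\alpha v(z).
\end{equation*}
The last sum vanishes at $z=x$. Hence
\begin{equation}
\label{S3: pointwise}
|w(z)-w(x)|\leq C|z-x|^s\big(\|f\|_s+\|v\|_n\big).
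\end{equation}
Since $\eta(h\xi)=h^n\hat G(h\xi)(\lambda+a(x,\xi))$, we have $\Delta_kv=h^n\hat G(hD)w$. Evaluating this at $x$ and using $\int G=0$, we find
\begin{equation*}
\Delta_kv(x)=h^n\int G(y)\big(w(x-hy)-w(x)\big)\,dy .
\end{equation*}
By \eqref{S3: kernel} and \eqref{S3: pointwise}, $|\Delta_kv(x)|\leq C2^{-k(s+n)}(\|f\|_s+\|v\|_n)$. As $x$ and $k\geq1$ are arbitrary and $\|\Delta_0v\|_0\leq C\|v\|_0$, the assertion follows from \eqref{S2: LP}.

(ii) For $s>1$, put $s':=s-[s]$ and let $|\beta|\leq[s]$. Then
\begin{equation*}
(\lambda+A)\partial^\beta v=\partial^\beta f+[A,\partial^\beta]v .
\end{equation*}
The commutator has order at most $[s]+n-1$, and its coefficients are bounded in $BC^{s'}$. So the right-hand side has $BC^{s'}$-norm at most $C(\|f\|_s+\|v\|_{[s]+n})$. Apply (i), with $s'$ in place of $s$, to each $\partial^\beta v$.
\end{proof}

\begin{prop}
\label{S3: flat}
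Let $A$ be as in Lemma~\ref{S3: Schauder}, with $a_\alpha\in\F^s(\X)$. Let $B:\F^{s+n-1}(\X)\to\F^s(\X)$ be any linear operator of norm at most $\K$. Then there is $\omega_0=\omega_0(\E,\K)>0$ such that, for $\lambda\in\Sec$ with $|\lambda|\geq\omega_0$, the map $\lambda+A+B:\F^{s+n}(\X)\to\F^s(\X)$ is bijective and
\begin{equation*}
|\lambda|\,\|v\|_s+\|v\|_{s+n}\leq C\|(\lambda+A+B)v\|_s,\qquad v\in\F^{s+n}(\X).
\end{equation*}
\end{prop}
\begin{proof}
(i) For $0\leq\theta\leq1$, put $L_\theta:=(1-\theta)\Lambda+\theta(A+B)$. Let $v\in\F^{s+n}(\X)$, $\lambda\in\Sec$ and $f:=(\lambda+L_\theta)v$. By Lemma~\ref{S3: convex}, we may apply Lemma~\ref{S3: Schauder} to $(1-\theta)\Lambda+\theta A$. Since $\|Bv\|_s\leq C\|v\|_{[s]+n}$, this gives $\|v\|_{s+n}\leq C(\|f\|_s+\|v\|_{[s]+n})$. By \eqref{S2: eps}, the last norm can be replaced by $\|v\|_0$.

The equation $\lambda v=f-L_\theta v$ gives $|\lambda|\,\|v\|_s\leq\|f\|_s+C\|v\|_{s+n}$. Altogether,
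\begin{equation*}
|\lambda|\,\|v\|_s+\|v\|_{s+n}\leq C_1\big(\|f\|_s+\|v\|_s\big),
\end{equation*}
with $C_1$ independent of $\theta$ and $\lambda$. For $|\lambda|\geq\omega_0:=2C_1$ the last term is absorbed, and
\begin{equation}
\label{S3: a priori}
|\lambda|\,\|v\|_s+\|v\|_{s+n}\leq2C_1\|(\lambda+L_\theta)v\|_s,\qquad0\leq\theta\leq1 .
\end{equation}

(ii) Fix such a $\lambda$. The method of continuity \cite[Theorem~5.2]{GT01} states that if all convex combinations of two bounded operators between Banach spaces are uniformly bounded below, then one of the two is onto if and only if the other is. By \eqref{S3: a priori}, it remains to show that $\lambda+\Lambda$ is onto.

Given $f\in\F^s(\X)$, put $v_k:=(\lambda+|D|^n)^{-1}J_kf$. This is the convolution of $f$ with a Schwartz function. Thus $v_k\in BC^\infty(\X)$ and $(\lambda+\Lambda)v_k=J_kf$. If $\F=bc$, then $J_kf\to f$ in $BC^s(\X)$, so by \eqref{S3: a priori} the $v_k$ converge in $bc^{s+n}(\X)$ to a solution. If $\F=BC$, then $J_kf\to f$ uniformly, and by \eqref{S3: a priori} the $v_k$ are bounded in $BC^{s+n}(\X)$. On each copy of $\R^m$, a subsequence converges in $C^{[s]+n}_{\rm loc}$ by the Arzel\`a--Ascoli theorem. The limits form a solution in $BC^{s+n}(\X)$.
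\end{proof}

We now prove the main theorem. Since $bc^s\subset BC^s$, it contains both cases of \cite[Theorem~3.2]{ShaoSim14}.

\begin{theorem}
\label{S3: main}
Let $\M$ be a uniformly regular Riemannian manifold without boundary, $s>0$, $s\notin\N$, and $\F\in\{bc,BC\}$. Suppose that the operator $\A$ in \eqref{S2: operator} is $(\E,\vartheta;2l)$-elliptic and that its coefficients have $\F^s$-norm at most $\K$. Then there are constants $\omega(\E,\K)$ and $\mathcal{N}(\E,\K)$ such that, for every $\lambda\in\omega+\Sec$, the map $\lambda+\A:\F^{s+2l}(\M,V)\to\F^s(\M,V)$ is an isomorphism and
\begin{equation*}
|\lambda|^{1-j}\,\|(\lambda+\A)^{-1}\|_{\Lin(\F^s(\M,V),\F^{s+2lj}(\M,V))}\leq\mathcal{N},\qquad j=0,1 .
\end{equation*}
\end{theorem}
\begin{proof}
(i) Let $\Ab$ be the differential operator on $\X$ given on the copy $\kappa$ by
\begin{equation*}
\zeta\A_\kappa+(1-\zeta)\Lambda .
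\end{equation*}
Its coefficients are bounded by $C$ in $\F^s(\X)$, by \eqref{S2: coefficients}. It is $(C,\vartheta;n)$-elliptic, by Lemma~\ref{S3: convex} with $\theta=\zeta(x)$. Near $\supp p_\kappa$ we have $\zeta=1$ and $\Ab=\A_\kappa$. As differential operators are local, it follows that
\begin{equation*}
\Rc\A=p\Ab Z,\qquad \A\Rt=Y\Ab p .
\end{equation*}
In particular, $\A=\Rt p\Ab Z$ is bounded from $\F^{s+n}(\M,V)$ to $\F^s(\M,V)$. The commutator $T:=\Ab p-p\Ab$ is a differential operator of order at most $n-1$, so it maps $\F^{s+n-1}(\X)$ into $\F^s(\X)$ with norm at most $C$. Moreover,
\begin{equation}
\label{S3: commutators}
\A\Rt-\Rt\Ab=YT,\qquad \Ab\Rc-\Rc\A=TZ .
\end{equation}

(ii) Put $Q:=1-\Rc\Rt$, and define $L:\F^{s+n}(\X)\to\F^s(\X)$ by
\begin{equation*}
L:=\Rc\A\Rt+Q\Ab Q .
\end{equation*}
By \eqref{S2: retraction} we have $\Rt Q=0$ and $Q\Rc=0$. Hence
\begin{equation}
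\label{S3: intertwining}
\Rt L=\A\Rt,\qquad L\Rc=\Rc\A .
\end{equation}
Expanding $Q\Ab Q=\Ab-\Rc\Rt\Ab-Q\Ab\Rc\Rt$ and using $Q\Rc=0$ and \eqref{S3: commutators}, we get
\begin{equation*}
L-\Ab=\Rc(\A\Rt-\Rt\Ab)-Q(\Ab\Rc-\Rc\A)\Rt=\Rc YT-QTZ\Rt .
\end{equation*}
By Lemma~\ref{S2: transfer}, the right-hand side maps $\F^{s+n-1}(\X)$ into $\F^s(\X)$ with norm at most $C$. The same is true of the lower order part of $\Ab$. Thus $L=A+B$, where $A$ is the principal part of $\Ab$, and Proposition~\ref{S3: flat} applies to $L$ with constants depending only on $\E$ and $\K$.

(iii) Let $\omega:=\omega_0/\cos(\vartheta/2)$. By \eqref{S3: sector}, every $\lambda\in\omega+\Sec$ lies in $\Sec$ and satisfies $|\lambda|\geq\omega_0$. So $\lambda+L$ is invertible. By \eqref{S3: intertwining} and \eqref{S2: retraction}, the operator $\Rt(\lambda+L)^{-1}\Rc$ is both a left and a right inverse of $\lambda+\A$. Its bounds follow from Proposition~\ref{S3: flat} and Lemma~\ref{S2: transfer}.
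\end{proof}

We close with the consequences for \eqref{S1: problem}, which are Theorems~3.4 and~3.6 of \cite{ShaoSim14}. The deduction is the standard one, also used there. Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces. We write $A\in\mathcal{H}(E_1,E_0)$ if $-A$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$.

Fix a compact interval $I=[0,t_*]$ and $\gamma\in(0,1]$. For a Banach space $X$, let $BU\!C_{1-\gamma}(I,X)$ consist of the functions $u$ on $(0,t_*]$ for which $t^{1-\gamma}u(t)$ extends to an element of $C(I,X)$, vanishing at $0$ if $\gamma<1$. Put
\begin{align*}
\mathbb{E}_0(I)&:=BU\!C_{1-\gamma}(I,E_0),\\
\mathbb{E}_1(I)&:=\{u\in BU\!C_{1-\gamma}(I,E_1)\cap C^1((0,t_*],E_0):\dot u\in\mathbb{E}_0(I)\},
\end{align*}
with their natural norms, and $E_\gamma:=(E_0,E_1)^0_{\gamma,\infty}$ if $\gamma<1$. We write $A\in\mathcal{M}_\gamma(E_1,E_0)$ if $A\in\mathcal{H}(E_1,E_0)$ and $u\mapsto(\dot u+Au,u(0))$ is an isomorphism from $\mathbb{E}_1(I)$ onto $\mathbb{E}_0(I)\times E_\gamma$.

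\begin{theorem}[{Da~Prato--Grisvard \cite{DaPra79}, Angenent \cite[Theorem~2.14]{Ange90}}]
\label{S3: DPG}
Let $A\in\mathcal{H}(F_1,F_0)$ and $0<\theta<1$. Put $F_\theta:=(F_0,F_1)^0_{\theta,\infty}$, and give $F_{1+\theta}:=\{u\in F_1:Au\in F_\theta\}$ the graph norm. Then $A\in\mathcal{M}_\gamma(F_{1+\theta},F_\theta)$ for every $\gamma\in(0,1]$.
\end{theorem}

\begin{theorem}
\label{S3: MR}
Suppose that $\A$ satisfies the hypotheses of Theorem~\ref{S3: main} with $\F=bc$ and $\vartheta=\pi/2$. Then, for every $\gamma\in(0,1]$,
\begin{equation*}
\A\in\mathcal{M}_\gamma(bc^{s+2l}(\M,V),bc^s(\M,V)).
\end{equation*}
In particular, $-\A$ generates a strongly continuous analytic semigroup on $bc^s(\M,V)$.
\end{theorem}
\begin{proof}
Choose $s_0\notin\N$ with $\max\{0,s-n\}<s_0<s$. Put $F_0:=bc^{s_0}(\M,V)$, $F_1:=bc^{s_0+n}(\M,V)$ and $\theta:=(s-s_0)/n$. Theorem~\ref{S3: main}, applied with $s_0$, bounds $\lambda(\lambda+\A)^{-1}$ in $\Lin(F_0)$ on a right half-plane. Since $F_1$ is dense in $F_0$, this implies $\A\in\mathcal{H}(F_1,F_0)$, see \cite[Proposition~2.1.11]{Lunar95}.

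By \eqref{S2: continuous interpolation}, $F_\theta\doteq bc^s(\M,V)$. For large $\lambda>0$, Theorem~\ref{S3: main} shows that $\lambda+\A$ is an isomorphism from $F_1$ onto $F_0$, and also from $bc^{s+n}(\M,V)$ onto $F_\theta$. Hence $F_{1+\theta}\doteq bc^{s+n}(\M,V)$, and Theorem~\ref{S3: DPG} gives the assertion.
\end{proof}

\end{document}
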